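\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,a4wide}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{proposition}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Image}{Im}

\title{Local normal forms for gl-regular Nijenhuis operators\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Nijenhuis operator is gl-regular if each of its eigenvalues has a single Jordan block. We classify real analytic gl-regular Nijenhuis operators of any dimension near an arbitrary point, including the points where eigenvalues collide. This solves a problem of Bolsinov, Konyaev and Matveev. The same method describes the singular points of compatible symplectic forms with two-dimensional eigenspaces, and shows that on a closed manifold two different nonconstant eigenvalues of an analytic gl-regular Nijenhuis operator never collide.
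\end{abstract}

\section{Introduction}

\subsection{The problem and earlier results}

A $(1,1)$-tensor field $L$ on a manifold $M$ is a \emph{Nijenhuis operator} if
$$
N_L(\xi,\eta):=[L\xi,L\eta]-L[L\xi,\eta]-L[\xi,L\eta]+L^2[\xi,\eta]=0
$$
for all vector fields $\xi,\eta$. Examples are the operator relating two geodesically equivalent metrics and the recursion operator of a bi-Hamiltonian system; see \cite{NG} for the general theory. The operator $L$ is \emph{gl-regular} at $p$ if every eigenvalue of $L(p)$ has geometric multiplicity one. This condition is open, and it allows eigenvalues to collide. A point is \emph{singular} if the Jordan type of $L$ is not constant in any neighborhood of it.

We solve the following problem, posed by Bolsinov, Konyaev and Matveev.

\medskip
\noindent{\bf Problem} (\cite[Problem 62]{problems}). \emph{Describe local normal forms for gl-regular operators in dimension 3 (and higher).}
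\medskip

As in the known two-dimensional classification, all objects are analytic unless we say otherwise. The dimension is arbitrary, and we impose no condition on the way the eigenvalues collide.

Several cases have been understood before. An operator with simple real spectrum has the form $\operatorname{diag}(\lambda_1(x_1),\dots,\lambda_n(x_n))$, see \cite{Haantjes}. Normal forms for a Jordan block of constant type are given in \cite{Turiel2,NG} and, in the presence of a compatible metric, in \cite{BM}. Near a singular point at which the coefficients of the characteristic polynomial have independent differentials, these coefficients are coordinates and $L$ is their companion matrix \cite{NG}.

The closest work to ours is \cite{NG3}. It proves that every gl-regular Nijenhuis operator is a companion matrix in suitable coordinates, and describes all such matrices by an implicit formula involving $n$ arbitrary functions of one variable. Companion coordinates are far from unique, so different functions often give the same operator. Deciding when this happens, and removing the redundant parameters, is the classification problem. It was solved in \cite{NG3} for $n=2$. The three-dimensional case was studied by Akpan and Manenti \cite{AM}, and it is still listed as open in the later survey \cite{problems}.

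Our reduction to blocks follows the solution of the Beltrami problem by Bolsinov and Matveev \cite{BM}. They split $L$ into blocks and handle the non-real blocks by a complex structure built from $L$. For a Jordan block with eigenvalue $\lambda$ they use a moving frame whose first $n-1$ fields span $\Image(L-\lambda)$, commute, and annihilate $\lambda$. Integrating this frame reconstructs $L$ from the values of $\lambda$ on one transversal curve. At a singular point there may be no smooth eigenvalue to start with. We treat $\lambda$ as an \emph{independent variable} and impose similar relations \emph{modulo the characteristic polynomial}. Our construction works at every point. The function $\lambda(x_n)$ of \cite{BM} is replaced by a plane curve $f(\lambda,x)=0$, and the classification of operators becomes a linear problem about the Puiseux expansions of this curve.

\subsection{Splitting: why one may assume that $L(p)$ is nilpotent}\label{sec:split}

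We use two facts from \cite[\S3]{NG}; for their origin see \cite{splitting,BM}.

\begin{itemize}
\item Near $p$, a Nijenhuis operator is a direct product of Nijenhuis operators, each of which has at $p$ either one real eigenvalue or one pair of non-real eigenvalues, different factors having different eigenvalues.
\item Suppose a Nijenhuis operator $L$ has no real eigenvalues. Let $J$ act as $\pm i$ on the generalized eigenspaces of $L$ whose eigenvalues lie in the upper and lower half-plane respectively. Then $J$ is a complex structure, and $L$ is a holomorphic Nijenhuis operator with respect to $J$.
\end{itemize}

Both the decomposition and $J$ are determined by $L$, so isomorphisms respect them. Subtracting a constant from $L$ does not change $N_L$. It is thus enough to classify germs over $\K=\R$ or $\C$ for which $L(p)$ is nilpotent. We call them \emph{basic blocks}.

It takes no extra work to allow several Jordan blocks of the same size, and we need this for symplectic forms.

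\begin{Def}\label{def:reg}
An operator field $L$ on a manifold of dimension $nr$ is \emph{$r$-regular} near $p$ if there are vector fields $\xi_1,\dots,\xi_r$ such that the fields $L^k\xi_a$, $0\le k<n$, form a frame, and a monic polynomial $\chi(\lambda)$ of degree $n$, whose coefficients are functions on $M$, such that $\chi(L)=0$.
\end{Def}

In this case $\det(\lambda-L)=\chi^r$. An operator is $1$-regular exactly when it is gl-regular.

\subsection{Normal forms for basic blocks}\label{sec:forms}

A \emph{unit} is a function germ that does not vanish at the base point. Let $f(\lambda,x)$ be a germ at the origin of $\K\times\K^r$ such that
\begin{equation}\label{order}
f(\lambda,0)=\mathrm{unit}\cdot\lambda^n,\qquad n\ge1 .
\end{equation}
Let $M_f$ be a neighborhood of zero in the space of polynomials
$$
q(\lambda)=q_0+q_1\lambda+\dots+q_{n-1}\lambda^{n-1},\qquad q_j\in\K^r .
$$
By the Weierstrass preparation theorem there is a unique factorization
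\begin{equation}\label{prep}
f(\lambda,q(\lambda))=\mathrm{unit}\cdot\chi_q(\lambda),\qquad
\chi_q(\lambda)=\lambda^n-\sigma_1(q)\lambda^{n-1}-\dots-\sigma_n(q).
\end{equation}
Tangent vectors to $M_f$ are also polynomials $v(\lambda)$ of degree less than $n$, and we put
\begin{equation}\label{Lf}
L_f\,v=\text{the remainder of $\lambda v(\lambda)$ on division by $\chi_q(\lambda)$}.
\end{equation}
For $r=1$, in the coordinates $q_{n-1},\dots,q_0$, this reads
$$
L_f=\begin{pmatrix}
\sigma_1(q)&1&&\\
\vdots&&\ddots&\\
\sigma_{n-1}(q)&&&1\\
\sigma_n(q)&0&\cdots&0
\end{pmatrix}.
$$
The eigenvalues of $L_f$ at $q$ are the $\lambda$-coordinates of the points where the graph $x=q(\lambda)$ meets $\{f=0\}$. We call $f$ and $\tilde f$ \emph{equivalent} if
\begin{equation}\label{equiv}
\tilde f(\lambda,x)=\mathrm{unit}\cdot f(\lambda,X(\lambda,x)),\qquad
X(\lambda,0)=0,\quad \det\frac{\partial X}{\partial x}(0,0)\neq0 .
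\end{equation}

\begin{Th}\label{th:curve}
\begin{enumerate}
\item For every $f$ satisfying \eqref{order}, $L_f$ is an $r$-regular Nijenhuis operator.
\item Let $L$ be an $r$-regular Nijenhuis operator with $L(p)$ nilpotent. Take any $r$-dimensional submanifold through $p$ transversal to $\Image L(p)$, with coordinates $x$ centered at $p$, and let $f(\lambda,x)$ be the restriction of $\chi$ to it. Then the germ of $L$ at $p$ is isomorphic to the germ of $L_f$ at $0$.
\item The germs of $L_f$ and $L_{\tilde f}$ at $0$ are isomorphic if and only if $f$ and $\tilde f$ are equivalent.
\end{enumerate}
\end{Th}

For $r=1$, items 1 and 2 are another form of the description found in \cite{NG3}. Our proof uses only ordinary differential equations, so it also applies to $C^\infty$ operators with real spectrum (Proposition \ref{smooth}). Item 3 is what makes a classification possible.

From now until the end of this subsection, $r=1$. Factorize
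\begin{equation}\label{factor}
f=\mathrm{unit}\cdot\lambda^k f_1^{k_1}\cdots f_s^{k_s},
\end{equation}
where $\lambda,f_1,\dots,f_s$ are pairwise coprime and irreducible in the ring $\K\{\lambda,x\}$ of convergent series. Each branch $f_i=0$ has an injective Puiseux parameterization
\begin{equation}\label{puiseux}
\lambda=\varepsilon_i t^{m_i},\qquad x=x_i(t)=\sum_{e\ge n_i}c_{i,e}t^e,\qquad c_{i,e}\in\K_i,\quad c_{i,n_i}\ne0,\quad m_i,n_i\ge 1 .
\end{equation}
If $\K=\C$, then $\K_i=\C$ and $\varepsilon_i=1$. If $\K=\R$, there are two cases. Either $\K_i=\R$ and $\varepsilon_i=\pm1$, or $f_i$ splits over $\C$ into two conjugate factors; then we parameterize one of them, with $\K_i=\C$ and $\varepsilon_i=1$. The dimension of the block is
\begin{equation}\label{dim}
n=k+\sum_i k_i\,n_i\dim_\K\K_i .
\end{equation}
A numbering of the branches together with a choice of the parameterizations \eqref{puiseux} will be called a \emph{marking}. There are finitely many markings, since a parameterization is unique up to multiplying $t$ by a root of unity and, if $\K_i\ne\K$, conjugating the coefficients. The number $k$ and the list of $(k_i,m_i,\varepsilon_i,x_i)$ form the \emph{data} of the marked germ.

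Consider the ideals
$$
\cI_1=(\lambda x,\,x^2),\qquad \cI_i=(xf_1\cdots f_{i-1})\quad (i\ge2).
$$
Let $V_{i,e}\subseteq\K_i$ be the $\K$-subspace of all $c$ such that $h(\varepsilon_it^{m_i},x_i(t))=ct^e+O(t^{e+1})$ for some $h\in\cI_i$.

\begin{Def}\label{def:normal}
The data are \emph{normal} if every $c_{i,e}$ is orthogonal to $V_{i,e}$ in the Euclidean metric of $\K_i$, and the first coefficient $c=c_{1,n_1}$ is normalized: $c=1$ if $\K_1=\K$, and $|c|=1$, $0\le\arg c<\pi$ otherwise. Data with $s=0$ are always normal.
\end{Def}

For $\K_i=\K$ the condition just prescribes the monomials that may occur. Let $\Gamma_i$ be the semigroup of the branch, that is, the set of orders in $t$ of functions restricted to it. Let $d_i$ be the order in $t$ of $f_1\cdots f_{i-1}$ on this branch. Then the condition reads
\begin{equation}\label{gaps}
x_1=t^{n_1}\Bigl(1+\sum_{e>0,\ e\notin\Gamma_1}a_{1,e}t^e\Bigr),\qquad
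x_i=t^{n_i}\sum_{e\ge0,\ e\notin d_i+\Gamma_i}a_{i,e}t^e\quad(i\ge2).
\end{equation}
The following theorem solves the Problem.

\begin{Th}\label{th:main}
Every gl-regular basic block is isomorphic to $L_f$, where $f=\lambda^kf_1^{k_1}\cdots f_s^{k_s}$ has normal data. For normal data all $x_i(t)$ are polynomials, and $f$ can be chosen to be a polynomial.

Each marking of an arbitrary germ $f$ determines unique normal data, obtained from its data by a transformation \eqref{equiv}. Two blocks are isomorphic if and only if they give the same normal data for some of their finitely many markings.
\end{Th}

In particular, a germ of a gl-regular Nijenhuis operator is given by algebraic functions in suitable coordinates and is determined by finitely many constants. Eliminating Puiseux coefficients by means of the semigroup is a method of Zariski \cite{Zariski}. Our situation is simpler than his, because $\lambda$ is fixed and the elimination becomes linear. The relation \eqref{equiv} is a version of the strong equivalence of bifurcation problems \cite{GS}.

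Let us write out the answer in dimension three, for $\K=\R$. We need the following types of branches, in which $m\ge1$, $\varepsilon=\pm1$, and all $a_e$ are real.

\begin{itemize}
\item[$A$:] $\lambda=\varepsilon t^m$, \ $x=t$.
\item[$B$:] The branch $\lambda=\kappa t^m$, \ $x=t\bigl(1+\sqrt{-1}\sum_{0<e<d}a_et^e\bigr)$, where $|\kappa|=1$, together with its conjugate. If $\kappa\notin\R$, then $d=m$. If $\kappa=\pm1$, then not all $a_e$ vanish and $d=m+\min\{e: a_e\ne0\}$.
\item[$C_\nu$:] $\lambda=\varepsilon t^m$, \ $x=t^\nu\bigl(1+\sum a_et^e\bigr)$, where $\nu\in\{2,3\}$ and $e$ runs over the positive integers outside the semigroup generated by $\nu$ and $b$. If $\nu\nmid m$, then $b=m$. If $\nu\mid m$, then not all $a_e$ vanish and $b=m+\min\{e:a_e\ne0\}$.
\item[$S$:] A further smooth branch, different from the preceding ones: $\lambda=\varepsilon t^m$, \ $x=t\sum_{0\le e<d}a_et^e$, $a_0\neq 0$. Here $d$ is the order in $t$, on this branch, of the product of the equations of the preceding branches, each taken once.
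\end{itemize}

We denote the equation of a branch by the same letter as its type.

\begin{Cor}\label{cor:three}
Every real three-dimensional gl-regular basic block is isomorphic to $L_f$ with $f$ from one of the twelve series
\begin{gather*}
\lambda^3;\qquad \lambda^2A,\quad \lambda A^2,\quad A^3;\qquad \lambda AS,\quad A^2S,\quad ASS';\\
\lambda B,\quad BS;\qquad \lambda C_2,\quad C_2S;\qquad C_3,
\end{gather*}
where $S'$ is also of type $S$. Blocks from different series are not isomorphic, and each isomorphism class occurs finitely many times.
\end{Cor}

\begin{Ex}
The Jordan block with eigenvalue $\lambda(x_n)=\mu(x_n)$ from \cite{BM} corresponds to $f=(\lambda-\mu(x))^n$: apply Theorem \ref{th:curve} to the $x_n$-axis. The function $f=\lambda^n-x$ gives $\sigma_j=q_{n-j}$, the nondegenerate singularity of \cite{NG}. For $n=2$ the list is $\lambda^2$, $\lambda A$, $A^2$, $AS$, $B$, $C_2$.
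\end{Ex}

\subsection{Singular points of compatible symplectic forms}

Let $\omega$ be a symplectic form and $L$ a Nijenhuis operator such that $\omega(L\cdot,\cdot)$ is a closed 2-form. We call $(\omega,L)$ a \emph{compatible pair}. This is the same as a bi-Hamiltonian structure in which one bracket is nondegenerate, and it implies that all the forms $\omega_j=\omega(L^j\cdot,\cdot)$, $j\ge0$, are closed \cite{MM}.

Turiel \cite{Turiel} classified compatible pairs near generic points. Gelfand and Zakharevich \cite{GZ} described them, under a regularity assumption, as Hilbert schemes of points of a surface. The idea of recovering the manifold from a leaf space of the spectral hypersurface is theirs. For us this leaf space is $\{f=0\}$, and it may be singular or non-reduced.

As in \S\ref{sec:split}, a compatible pair splits into real blocks with one eigenvalue and real parts of holomorphic blocks \cite{Turiel}, so we may assume that $L(p)$ is nilpotent. Eigenspaces of $L$ have even dimension. The analog of gl-regularity is therefore the open condition that they be two-dimensional. For $r=2$ and $f$ satisfying \eqref{order}, we define a 2-form on $M_f$ by
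\begin{equation}\label{omegaf}
\omega_f=\frac1{2\pi i}\oint\frac{dq^1(\lambda)\wedge dq^2(\lambda)}{f(\lambda,q(\lambda))}\,d\lambda .
\end{equation}
Here $q=(q^1,q^2)$, the differentials $dq^a(\lambda)$ are taken at fixed $\lambda$, and the contour is a small circle around $0$.

\begin{Th}\label{th:symp}
The pair $(\omega_f,L_f)$ is compatible. Every compatible pair such that $L(p)$ is nilpotent and $\dim\ker L(p)=2$ is isomorphic near $p$ to one of these pairs. The germs defined by $f$ and $\tilde f$ are isomorphic if and only if
\begin{equation}\label{sympequiv}
\frac{\det(\partial X/\partial x)}{f(\lambda,X(\lambda,x))}-\frac1{\tilde f(\lambda,x)}\quad\text{is analytic}
\end{equation}
for some $X(\lambda,x)$ with $X(\lambda,0)=0$ and $\det\frac{\partial X}{\partial x}(0,0)\ne0$.
\end{Th}

Here the classification cannot be reduced to finitely many constants: for $n=1$ it is already the symplectic classification of all functions of two variables.

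\subsection{First global results}

The normal forms produce globally defined functions on the collision set, and on a closed manifold these functions must have critical points. This gives the following result, which for surfaces is contained in \cite{NG3}.

\begin{Th}\label{th:global}
Let $L$ be an analytic Nijenhuis operator on a closed connected manifold, gl-regular at every point. Then, at every point, each basic block belonging to a real eigenvalue is isomorphic to $L_f$ with
$$
f=\lambda^k(\lambda\pm x^m)^l,\qquad k,l\ge0,\quad m\ge1 .
$$
\end{Th}

Non-real eigenvalues on a closed manifold are known to be constant \cite{BM,NG}. Thus a collision is possible only between a constant eigenvalue and a single nonconstant one.

\begin{Cor}\label{cor:torus}
Suppose in addition that the differentials of the coefficients of the characteristic polynomial of $L$ are linearly independent at one point. Then $L$ has simple real spectrum everywhere, and the manifold is finitely covered by a torus.
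\end{Cor}

\section{Proof of Theorem \ref{th:curve}: the operator and its spectral curve}\label{sec:curve}

\subsection{The moving frame with a spectral parameter}

Let $L$ be $r$-regular with $L(p)$ nilpotent, so that $\chi(\lambda,p)=\lambda^n$. Let $\cO$ be the ring of function germs on $\K\times M$ at $(0,p)$, and let $\cV$ be the $\cO$-module of vector fields on $M$ depending on $\lambda$. Differentials and brackets are always taken at fixed $\lambda$. We put
$$
T=L-\lambda,\qquad \cD=T\cV .
$$
Since $\chi(\lambda)=\chi(\lambda)-\chi(L)$ is divisible by $T$, we have $\chi\cV\subseteq\cD$. Since $N_T=N_L$, we have
\begin{equation}\label{bracket}
[T\xi,T\eta]=N_L(\xi,\eta)+T\bigl([T\xi,\eta]+[\xi,T\eta]-T[\xi,\eta]\bigr).
\end{equation}

\begin{Lemma}\label{frame}
Let $N_L=0$, and let $f$ be defined by a transversal as in Theorem \ref{th:curve}. There are coordinates $(x,y)\in\K^r\times\K^{(n-1)r}$ on $M$, depending on $\lambda$, in which the transversal with its given coordinates is $\{y=0\}$, and such that
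$$
\chi=\mathrm{unit}\cdot f(\lambda,x),\qquad dx(v)\equiv0\pmod\chi\quad\text{for all }v\in\cD .
$$
\end{Lemma}

\begin{proof}
The condition $N_T=0$ can be written as $\mathcal L_{T\xi}T=T\mathcal L_\xi T$. Multiply it by $T^{-1}$ and take the trace. As $\det T=\pm\chi^r$, we obtain
\begin{equation}\label{trace}
r\,d\chi(T\xi)=\chi\cdot d\tr L(\xi).
\end{equation}

By \eqref{bracket}, $\cD$ is closed under brackets. Hence the flow of any $w\in\cD$ preserves $\cD$. Indeed, the images of a basis of $\cD$ under this flow satisfy a linear system of ordinary differential equations, so they remain combinations of that basis.

Denote by $w_1,\dots,w_N$, $N=(n-1)r$, the fields $TL^k\xi_a$ with $0\le k\le n-2$. At $(0,p)$ they form a basis of $\Image L(p)$. We give the coordinates $(x,y)$ to the point
$$
\exp(y_1w_1)\circ\dots\circ\exp(y_Nw_N)(x),
$$
where $x$ is a point of the transversal. The field $\partial_{y_j}$ is the image of $w_j$ under the flows of $w_1,\dots,w_{j-1}$, so it belongs to $\cD$. By \eqref{trace}, $\partial_{y_j}\chi$ is divisible by $\chi$. Integrating these linear equations from $y=0$ gives $\chi=\mathrm{unit}\cdot f(\lambda,x)$.

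The $nr$ fields $\partial_{y_j}$, $\chi\partial_{x^a}$ lie in $\cD$, and their determinant is $\det T$ up to a unit. They therefore form a basis of $\cD$, which proves the last assertion.
\end{proof}

\subsection{Canonical coordinates}

The next lemma removes the dependence of the coordinates on $\lambda$.

\begin{Lemma}\label{coord}
Let $L$ be $r$-regular with $L(p)$ nilpotent, and let $f$ satisfy \eqref{order}. Suppose that $Y\in\cO^r$ satisfies $Y(\lambda,p)=0$, that $dY$ has rank $r$ at $(0,p)$, and that
$$
f(\lambda,Y)=\mathrm{unit}\cdot\chi,\qquad dY(v)\equiv0\pmod\chi\quad\text{for all }v\in\cD.
$$
Write $Y=q+\chi h$ by Weierstrass division, with $q$ a polynomial in $\lambda$ of degree less than $n$. Then $q:(M,p)\to(M_f,0)$ is a local diffeomorphism taking $L$ to $L_f$.
\end{Lemma}

\begin{proof}
Since $Y(\lambda,p)=0$, both $q$ and $h$ vanish on $\K\times\{p\}$. The function $f(\lambda,q)$ is congruent to $f(\lambda,Y)$ modulo $\chi$, so it is divisible by $\chi$. The quotient is a unit by \eqref{order}. Hence $\chi_q=\chi$.

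Let $v\in\cD$. Differentiating $f(\lambda,Y)=\mathrm{unit}\cdot\chi$ along $v$ gives $d\chi(v)\equiv0$, and therefore $dq(v)\equiv0\pmod\chi$. For $v=T\xi$ with $\xi$ independent of $\lambda$ this says that
$$
dq(L\xi)\equiv\lambda\,dq(\xi)\pmod\chi .
$$
Both sides are polynomials in $\lambda$, and the left one has degree less than $n$. By uniqueness of division it is the remainder of the right one. Thus $dq\circ L=L_f\circ dq$.

In particular, the image of $dq$ at $p$ is a subspace of $(\K[\lambda]/\lambda^n)^r$ invariant under multiplication by $\lambda$. The constant terms of its elements fill $\K^r$, because $dq=dY$ at $(0,p)$. So the image is the whole space, and $dq$ is invertible at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:curve}]
1. The operator $L_f$ is $r$-regular: take a basis of the constant polynomials for $\xi_1,\dots,\xi_r$. On $M_f$ we use the $\lambda$-dependent coordinates
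\begin{equation}\label{xy}
x=q(\lambda),\qquad y=(q_1,\dots,q_{n-1}).
\end{equation}
By \eqref{Lf}, $dx(v)\equiv0\pmod\chi$ for $v\in\cD$. Every element of $\cV$ is congruent modulo $\cD$ to a field independent of $\lambda$: reduce it modulo $\chi$ and use $\lambda^j\xi\equiv L^j\xi$. On the other hand, a field $\xi$ independent of $\lambda$ with $dx(\xi)\equiv0\pmod\chi$ is zero, since $dx(\xi)$ is the polynomial $\xi$ itself. Hence $\cD$ contains no nonzero field independent of $\lambda$, and
\begin{equation}\label{D}
\cD=\{v: dx(v)\equiv0\bmod\chi\}=\bigl\langle \partial_{y_j},\ f(\lambda,x)\,\partial_{x^a}\bigr\rangle .
\end{equation}
This module is closed under brackets. For $\xi,\eta$ independent of $\lambda$, formula \eqref{bracket} now gives $N_{L_f}(\xi,\eta)\in\cD$, and so $N_{L_f}(\xi,\eta)=0$.

2. Apply Lemma \ref{coord} to the coordinate $Y=x$ from Lemma \ref{frame}.

3. If \eqref{equiv} holds, apply Lemma \ref{coord} on $M_{\tilde f}$ to $Y=X(\lambda,\tilde q(\lambda))$. Its hypotheses follow from \eqref{equiv} and \eqref{D}.

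Conversely, let $\Phi:(M_{\tilde f},0)\to(M_f,0)$ be an isomorphism. Regard $x\in\K^r$ as a constant polynomial, and let $X(\lambda,x)$ be the value at $\lambda$ of the polynomial $\Phi(x)$. Then $X(\lambda,0)=0$. Since $\Phi$ preserves $\chi$, formula \eqref{prep} shows that $f(\lambda,X)$ and $\tilde f(\lambda,x)$ differ by a unit. Finally, on both manifolds the constant term identifies $T_0M/\Image L(0)$ with $\K^r$. The matrix $\frac{\partial X}{\partial x}(0,0)$ represents the map induced by $d\Phi$ on these quotients, so it is invertible.
\end{proof}

\subsection{Smooth operators with real spectrum}

\begin{proposition}\label{smooth}
Let $L$ be an $r$-regular $C^\infty$ Nijenhuis operator such that $L(p)$ is nilpotent and all eigenvalues are real near $p$. Define $f$ as in item 2 of Theorem \ref{th:curve}. Then there are smooth coordinates $q$ in which \eqref{prep} holds and $L$ is given by \eqref{Lf}. Two such germs are smoothly isomorphic if and only if \eqref{equiv} holds with smooth $X$ and a smooth unit.
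\end{proposition}

\begin{proof}
Repeat the proofs of the two lemmas and of items 2 and 3 with real $\lambda$, using Malgrange division \cite{Malgrange} in place of Weierstrass division. The only other use of analyticity was the uniqueness of division and preparation. It holds here because all roots of $\chi$ are real: a polynomial in $\lambda$ equal to $\chi$ times a smooth function vanishes at these roots with at least the same multiplicities, so $\chi$ divides it as a polynomial.
\end{proof}

We make no claim about smooth operators whose eigenvalues become non-real near $p$.

\section{Proof of Theorem \ref{th:main}: normalization of the Puiseux data}

\subsection{The general case}

By Theorem \ref{th:curve} we have to classify germs $f$ up to equivalence. For $r=1$, the transformations in \eqref{equiv} are exactly $X=xU(\lambda,x)$ with $U$ a unit. They preserve $k$ and take a marked germ to a marked germ with the same $k_i,m_i,\varepsilon_i$, changing the data by
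\begin{equation}\label{action}
x_i(t)\ \longmapsto\ x_i(t)\,U(\varepsilon_it^{m_i},x_i(t)).
\end{equation}
The data determine $f$ up to a unit. So it remains to show that, for $s\ge1$, each orbit of \eqref{action} contains exactly one set of normal data, and that it is polynomial.

Let $\rho_i:\K\{\lambda,x\}\to\K_i\{t\}$ be the restriction to the $i$th branch, and let $\rho=(\rho_1,\dots,\rho_s)$. We put
$$
E=\bigoplus_i\K_i\{t\},\qquad W=\rho(\cI_1)\subset E .
$$
The orbit of $\mathbf x=(x_1,\dots,x_s)$ is the union of the affine subspaces $c\,\mathbf x+W$, $c\in\K\setminus\{0\}$. Let $P\subset E$ consist of the tuples whose coefficient with indices $(i,e)$ is orthogonal to $V_{i,e}$ for all $i,e$. The transformation $X=xU$ takes the ideals $\cI_i$ of one germ to those of the other and is compatible with the restrictions to the branches. Thus the spaces $V_{i,e}$ and $P$ are the same for all points of the orbit.

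\begin{Lemma}\label{direct}
The space $P$ consists of tuples of polynomials, and $E=W\oplus P$.
\end{Lemma}

\begin{proof}
The ring $\K_i\{t\}$ is the normalization of $\K\{\lambda,x\}/(f_i)$, so the image of $\rho_i$ contains all series of sufficiently high order. Since $\rho_i(\cI_i)\neq0$, there is an $e_0$ such that
\begin{equation}\label{conductor}
t^{e_0}\K_i\{t\}\subseteq\rho_i(\cI_i)\quad\text{for all }i.
\end{equation}
Hence $V_{i,e}=\K_i$ for $e\ge e_0$, which gives the first assertion.

Take an element of $E$ and treat its components in the order $i=1,\dots,s$. For $e=0,\dots,e_0-1$ in turn, subtract $\rho(h)$ with a suitable $h\in\cI_i$, $\ord\rho_i(h)\ge e$, to make the coefficient $(i,e)$ orthogonal to $V_{i,e}$. Then remove the tail of the $i$th component by \eqref{conductor}. These steps do not affect the preceding components, and $\cI_i\subseteq\cI_1$. So $E=W+P$.

Suppose $\rho(h)\in P$ is nonzero, where $h\in\cI_1$. Let $i$ be the first index with $\rho_i(h)\neq0$. Then $h$ is divisible by the pairwise coprime germs $x,f_1,\dots,f_{i-1}$, so $h\in\cI_i$. The leading coefficient of $\rho_i(h)$ belongs to the corresponding $V_{i,e}$ and is orthogonal to it, a contradiction.
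\end{proof}

Let $\mathbf x^0$ be the projection of $\mathbf x$ to $P$ along $W$. By the lemma, the orbit meets $P$ exactly in the nonzero multiples of $\mathbf x^0$. Elements of $\rho_1(\cI_1)$ have order greater than $n_1$, so $\mathbf x^0$ has the same first coefficient $c_{1,n_1}\ne0$ as $\mathbf x$. Exactly one of its multiples is normalized as in Definition \ref{def:normal}.

Finally, let $x_i(t)$ be a polynomial. The product of $x-x_i(t)$ over the $m_i$ solutions $t$ of $\varepsilon_it^{m_i}=\lambda$ is a polynomial in $\lambda$ and $x$. It can be taken for $f_i$, after multiplication by its conjugate if $\K_i\ne\K$. Theorem \ref{th:main} is proved. \qed

\subsection{Proof of Corollary \ref{cor:three}}

By \eqref{dim}, at most one branch has $n_i\dim_\R\K_i>1$. If there is such a branch, we number it first; otherwise we start with a branch of the largest multiplicity $k_i$. The solutions of \eqref{dim} with $n=3$ then give the twelve patterns, and the pattern is an invariant. It remains to compute the normal data.

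A real branch with $n_i=1$ has $\Gamma_i=\{0,1,2,\dots\}$. By \eqref{gaps} it is of type $A$ if $i=1$ and of type $S$ otherwise.

Let the first branch be real with $n_1=\nu\in\{2,3\}$. If $\nu\nmid m$, put $z=\lambda$. If $\nu\mid m$, put $z=\lambda-\varepsilon x^{m/\nu}$. In the second case no exponent $e$ in \eqref{gaps} is divisible by $\nu$, and some $a_e$ is nonzero because the parameterization is injective. In both cases $z$ has order $b$ on the branch, with $b$ as in the definition of $C_\nu$, and $b$ is coprime to $\nu$. The ring of the branch is generated over $\R\{x\}$ by $1,z,\dots,z^{\nu-1}$, whose orders are different modulo $\nu$. So $\Gamma_1$ is generated by $\nu$ and $b$, and \eqref{gaps} gives type $C_\nu$.

Let $\K_1=\C$, so that $n_1=1$. Replacing $t$ by $c_{1,1}t$ rotates the coefficients and the spaces $V_{1,e}$ together, and gives $\lambda=\kappa t^m$, $x=t+O(t^2)$. Write the branch as $\lambda=\alpha(x)+\sqrt{-1}\,\beta(x)$ with real series $\alpha,\beta$, and put $d=\ord\beta$. The image of $\rho_1$ is $\R\{x\}+x^d\C\{x\}$. Hence $V_{1,e}=\R$ for $2\le e\le d$ and $V_{1,e}=\C$ for $e>d$, which gives the form of $x$ in type $B$. If $a_j$ is the first nonzero coefficient there, then $\lambda=\kappa x^m(1-\sqrt{-1}\,m\,a_jx^j+\dots)$; if there is none, then $\lambda=\kappa x^m$. This gives the stated value of $d$. \qed

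\section{Proof of Theorem \ref{th:symp}: compatible symplectic forms}

Let $(\omega,L)$ be a compatible pair in dimension $2n$ with $L(p)$ nilpotent and $\dim\ker L(p)=2$. We put
$$
\chi=\frac{\operatorname{Pf}(\lambda\omega-\omega_1)}{\operatorname{Pf}\omega},\qquad
\Omega=\omega\bigl((\lambda-L)^{-1}\cdot,\cdot\bigr)=\sum_{j\ge0}\lambda^{-j-1}\omega_j .
$$
For a skew matrix $B$, the entries of $\operatorname{Pf}(B)B^{-1}$ are polynomials in those of $B$. So $\chi\cdot(\lambda-L)^{-1}$ is a polynomial in $\lambda$, which implies $\chi(L)=0$. In particular $L(p)^n=0$, and both Jordan blocks of $L(p)$ have size $n$. Thus $L$ is $2$-regular. By Theorem \ref{th:curve} we may assume that $L=L_f$, and we use the coordinates \eqref{xy}.

The form $\Omega$ is closed for each fixed $\lambda$, and $\chi\Omega$ is analytic. The contraction of $\Omega$ with $T\xi$ equals $-\omega(\xi,\cdot)$ and has no pole. By \eqref{D}, the same holds for the contraction with $\partial_{y_j}$. Therefore
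$$
\Omega=\frac{G(\lambda,x,y)}{f(\lambda,x)}\,dx^1\wedge dx^2+\text{an analytic form},
$$
with $G$ analytic. Since $d\Omega=0$, each $\partial_{y_j}G$ is divisible by $f$. So we may replace $G$ by $G(\lambda,x,0)$, changing only the analytic part. At $(0,p)$ we have $\chi\Omega=\omega_{n-1}\neq0$, hence $G$ is a unit. Replacing $f$ by $f/G$, which does not change $L_f$, we get
\begin{equation}\label{polar}
\Omega=\frac{dq^1(\lambda)\wedge dq^2(\lambda)}{f(\lambda,q(\lambda))}+\text{an analytic form}.
\end{equation}
Integration over a circle in the $\lambda$-plane gives $\omega=\omega_f$.

Conversely, take any $f$ satisfying \eqref{order}. For fixed $\lambda$, the integrand in \eqref{omegaf} is the pullback of a 2-form on a plane domain, so it is closed. By \eqref{Lf}, the form $\omega_f(L_f^j\cdot,\cdot)$ is obtained by inserting $\lambda^j$ under the integral, so it is skew and closed as well. At $q=0$ we have
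$$
\omega_f(v,w)=\operatorname{Res}_{\lambda=0}\frac{v^1w^2-v^2w^1}{f(\lambda,0)}\,d\lambda ,
$$
which is nondegenerate on polynomials of degree less than $n$. Hence $(\omega_f,L_f)$ is compatible. It satisfies \eqref{polar}. Indeed, the difference of the two meromorphic forms becomes analytic after multiplication by $\chi$, and its integrals against all $\lambda^j$ vanish, so it has no poles.

Now let $\Phi$ be an isomorphism between the pairs defined by $\tilde f$ and $f$. Define $X$ as in the proof of item 3 of Theorem \ref{th:curve}. Restricting $\Phi^*\Omega=\tilde\Omega$ to the constant polynomials and using \eqref{polar}, we obtain \eqref{sympequiv}.

Finally, suppose that \eqref{sympequiv} holds. It implies \eqref{equiv}. Put $Y=X(\lambda,\tilde q(\lambda))$ and $F=f(\lambda,Y)$. Lemma \ref{coord} gives an isomorphism of the operators of the form $q=Y+Fh$, with $h=0$ for $\tilde q=0$. Let $u=1+\sum_a h^a\frac{\partial f}{\partial x^a}(\lambda,Y)$. This is a unit, and
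$$
dq^1\wedge dq^2\equiv u\,dY^1\wedge dY^2\pmod F,\qquad f(\lambda,q)\equiv uF\pmod{F^2}.
$$
So $dq^1\wedge dq^2/f(\lambda,q)$ differs from $dY^1\wedge dY^2/F$ by an analytic form. By \eqref{sympequiv}, the latter differs from $d\tilde q^1\wedge d\tilde q^2/\tilde f(\lambda,\tilde q)$ by an analytic form. Hence the isomorphism pulls $\omega_f$ back to $\omega_{\tilde f}$. \qed

\section{Applications: closed manifolds}

\subsection{Proof of Theorem \ref{th:global}}

We use the following fact, proved in \cite[\S6]{NG} by the maximum principle argument of \cite{BM}: \emph{on a closed connected manifold, a non-real eigenvalue of a Nijenhuis operator at one point is an eigenvalue, of the same multiplicity, at every point.}

Consider a real eigenvalue of $L$ at some point. Subtracting a constant, we assume that it is $0$. Let $p$ be any point where $0$ is an eigenvalue, and let $L_f$ be the corresponding basic block. By the fact above, all eigenvalues of this block are real near $p$. Thus the small roots of $f(\lambda,x)=0$ are real for all small real $x$. Their Puiseux series in $x$ have no fractional powers, because the first such term could not be real for all its determinations and both signs of $x$. Hence
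$$
f=\mathrm{unit}\cdot\lambda^k\prod_{i=1}^s\bigl(\lambda-\lambda_i(x)\bigr)^{k_i},\qquad \lambda_i=\pm\psi_i(x)^{m_i},\quad \psi_i(0)=0,\quad\psi_i'(0)\ne0,
$$
with pairwise different $\lambda_i$. We have to prove that $s\le1$.

The nonconstant eigenvalues of the block are the analytic functions $\mu_i(q)$ defined by
$$
\mu_i=\lambda_i(z_i),\qquad z_i=q(\mu_i).
$$
Since $z_i=q_0+q_1\lambda_i(z_i)+\dots$, we have $z_i=\mathrm{unit}\cdot q_0$. So $\mu_i=\pm t_i^{m_i}$, where each $t_i=\psi_i(z_i)$ is a defining function of the same hypersurface $\{q_0=0\}$.

Let $H$ be the set of points at which two different nonconstant analytic germs of eigenvalues of $L$ vanish. Near $p$ it is empty if $s\le1$, and it equals $\{q_0=0\}$ if $s\ge2$. Hence $H$ is a compact hypersurface without boundary. Suppose it is not empty. Let $\tilde H$ be the space of choices of a point of $H$, of an ordered pair $\mu_1,\mu_2$ of such germs, and of defining functions $t_1,t_2$ with $\mu_i=\pm t_i^{m_i}$. Each $t_i$ is determined by $\mu_i$ up to sign, so $\tilde H$ is a finite covering of $H$. We will construct a function on $\tilde H$ without critical points.

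Take a point of $\tilde H$ and coordinates as above centered at it. The block has dimension at least two, and
$$
z_1-z_2=(\mu_1-\mu_2)\,Q,\qquad Q=q_1+q_2(\mu_1+\mu_2)+\dots,\qquad Q|_H=q_1 .
$$
We also have $\mu_1-\mu_2=(\lambda_1-\lambda_2)(z_1)+\Lambda\cdot(z_1-z_2)$ with $\Lambda$ analytic. Since $Q(0)=0$, these two relations give
$$
\mu_1-\mu_2=\mathrm{unit}\cdot t_1^d,\qquad d=\ord(\lambda_1-\lambda_2)\ge1.
$$
Consequently,
\begin{equation}\label{t2}
t_2=\psi_2(z_1)+\mathrm{unit}\cdot(z_1-z_2)=\psi_2\bigl(\psi_1^{-1}(t_1)\bigr)+\mathrm{unit}\cdot t_1^d\,Q .
\end{equation}

On a connected component of $\tilde H$ define $h_1=(t_2/t_1)|_H$. As long as $h_1,\dots,h_{j-1}$ are constant, define
$$
h_j=\frac{t_2-h_1t_1-\dots-h_{j-1}t_1^{j-1}}{t_1^j}\Big|_H .
$$
These are analytic functions on the whole component, and their definition involves no coordinates. By \eqref{t2}, the functions $h_1,\dots,h_{d-1}$ are constant near the chosen point, and hence on the component, while $h_d=\mathrm{const}+\mathrm{unit}\cdot q_1$ near this point. So $d$ is the first index for which $h_j$ is not constant, and it does not depend on the point. Moreover, $dh_d\neq0$ at the chosen point, which was arbitrary. This is impossible on a compact manifold. Thus $H$ is empty. \qed

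\subsection{Proof of Corollary \ref{cor:torus}}

Let $n=\dim M$. If an eigenvalue were constant on an open set, or multiple on an open set, the coefficients of the characteristic polynomial would satisfy a nontrivial polynomial relation there. By analyticity they would satisfy it everywhere, contrary to the assumption. So there are no non-real eigenvalues, and $k=0$, $l=1$ in Theorem \ref{th:global}. Thus $L$ has simple real eigenvalues $\mu_1<\dots<\mu_n$, which are nonconstant analytic functions on $M$.

By splitting, the distributions $\Image(L-\mu_i)$ are tangent to $n$ foliations of codimension one in general position, and $\mu_i$ is locally a nonconstant analytic function of the coordinate transversal to the $i$th foliation. The leaves are therefore connected components of level sets of $\mu_i$, so they are compact.

Pass to a finite covering on which all the foliations are co-oriented. An orientation-preserving germ of a diffeomorphism of $(\R,0)$ that preserves a nonconstant analytic function is the identity. Hence all leaves have trivial holonomy, and by Reeb stability each foliation is a fibration over a circle. The product of these $n$ fibrations is a local diffeomorphism from a closed manifold to $T^n$. It is a finite covering, so its source is a torus. \qed

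\end{document}
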